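\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\vol}{\mathrm{volume}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Integers}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}

\title{A short proof that the optimal Arrwwid number is $d+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof that, in $d\ge 2$ dimensions, the best possible
Arrwwid number of a recursive tiling or space-filling curve is $d+1$. Haverkort
proved the lower bound for curves in two cases, by two different counting
arguments: disk-like tiles in the plane, and convex tiles in three dimensions. We
replace both by one argument that works in every dimension and for tiles of any
shape. We also show that the bound is attained by a tiling with axis-parallel
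boxes, and we give a short proof that curves on regular cube tilings cannot attain
it for $d\ge 3$.
\end{abstract}

\section{Introduction}

\subsection{The problem}
Suppose that points from a region $U\subset\Reals^d$ are written to disk in the
order in which a space-filling curve visits them. To report the points in a ball
$Q$, we choose some fragments of the curve that together cover $Q$, and read
those. Each fragment costs one seek, and whatever is read outside $Q$ is wasted.
How few fragments suffice if the volume read must stay proportional to the volume
of $Q$? Throughout this paper we assume $d\ge 2$.

\subsection{The Arrwwid number}
Haverkort~\cite{Haverkort} formalised this question as follows.
\begin{quote}
A recursive tiling (or space-filling curve) of $U$ has \emph{Arrwwid number} at
most $a$ if, for some constant $c$, each ball $Q\subseteq U$ has a cover by at most
$a$ tiles (or fragments) whose volumes add up to at most $c\cdot\vol(Q)$.
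\end{quote}
The Arrwwid number is the least such $a$, and $c$ is called the \emph{cover ratio}.
Tilings and curves are defined in Sections~\ref{sec:deftiling}
and~\ref{sec:defcurve}.

\subsection{Related work}
Asano et al.~\cite{Asano} showed that three is the optimum for curves that divide
squares into four squares. Haverkort~\cite{Haverkort} proved a lower bound of three
for all planar curves whose tiles are topological disks (his Theorem~5; numbers and
comparisons refer to the arXiv version). That proof counts entry and exit points
and applies Euler's formula. He also proved a lower bound of four for
three-dimensional curves with convex tiles (Theorem~11), using an inequality
between solid angles and a count of vertex--tile incidences. He left open whether
the restrictions on the tiles can be dropped. He constructed fractal tilings that
match these bounds, and stated without full proofs that $d+1$ is the optimum for
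tilings in any dimension (Theorems 12 and~13). With boxes he reached
$\frac34\cdot 2^d$, and he asked whether four or five is possible for $d=3$.

It is classical that a continuous curve that fills a $d$-dimensional region visits
some point at least $d+1$ times. This goes back to Lebesgue~\cite{Lebesgue} and
Hurewicz~\cite{Hurewicz}; see also Humke et al.~\cite{Humke}. Haverkort suggested
that such results might help to bound Arrwwid numbers, while noting that the two
quantities can differ. Our lower bound follows this suggestion. It borrows the
classical idea of applying Lebesgue's covering theorem to small pieces of the
curve; what we add is a choice of pieces that handles jumps and yields Arrwwid
numbers directly. Erschler and Mitrofanov~\cite{Erschler,Mitrofanov} relate
dimension to other parameters of linear orders.

Non-recursive tilings in which at most $d+1$ boxes meet go back to Lebesgue's
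staggered bricks; for recent work see Vander Woude et al.~\cite{VanderWoude} and
Gao and Jackson~\cite{Gao}. Our box tiling applies such staggering at all scales of
a k-d tree~\cite{Bentley}.

\subsection{Results}
We prove the main result of~\cite{Haverkort} in the following stronger form.
\begin{quote}
In $d\ge2$ dimensions, every recursive tiling and every space-filling curve has
Arrwwid number at least $d+1$ (Theorem~\ref{th:lower}). There are tilings that
attain this bound in any scanning order (Theorem~\ref{th:boxes}). Curves on regular
cube tilings have Arrwwid number at least $2^d-1$, so for $d\ge 3$ they are not
optimal (Theorem~\ref{th:cubes}).
\end{quote}
The only outside result used is Brouwer's fixed-point theorem. The lower bound
needs no counting and no case distinction by dimension, and it does not depend on
Sections~\ref{sec:basic}--\ref{sec:fractal}.

The tiles of Theorem~\ref{th:boxes} are boxes, of several shapes. Haverkort's
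optimal fractal tilings have only one shape and one rule, so for completeness
Theorem~\ref{th:fractal} establishes that version too, in every dimension. We do not
revisit his analyses of individual examples, such as the Daun tiling and Dekking's
curve.

\section{Tilings}

\subsection{Defining recursive tilings}\label{sec:deftiling}
As usual, a tile is a non-empty compact set that is the closure of its interior. A
\emph{recursive tiling} is given by finitely many rules. A rule divides a tile of a
given shape into finitely many smaller \emph{subtiles} with disjoint interiors, and
says which rule to apply to each of them, up to similarity. Starting from the unit
tile $U$ on level~0, this produces a finite tiling of $U$ on each level $k$, and
the largest diameter on level $k$ tends to zero. Note that the interior of a tile
meets no other tile of the same level. A \emph{regular cube tiling} divides each
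cube into a grid of $b^d$ equal cubes, for a fixed $b\ge2$.

\subsection{Basic bounds}\label{sec:basic}

\begin{observation}\label{ob:scale}
Let $b>1$ and $\eta>0$. Suppose that, for all $k$, the tiles of level $k$ have
volume $O(b^{-kd})$, and each ball of radius at most $\eta b^{-k}$ meets at most $a$
of them. Then the Arrwwid number is at most $a$.
\end{observation}
\begin{proof}
Cover a ball of radius $r>\eta$ by $U$. If $r\le\eta$, use the deepest level $k$ with
$r\le\eta b^{-k}$; its tiles have volume $O(r^d)$.
\end{proof}

\begin{observation}\label{ob:round}
Consider closed axis-parallel boxes whose corner coordinates are multiples of~$g$.
The boxes at $\ell_\infty$-distance less than $g/2$ from a point $x$ have a point in
common.
\end{observation}
\begin{proof}
Round each coordinate of $x$ to the nearest multiple of $g$.
\end{proof}

For example, these observations show that a regular cube tiling has Arrwwid number
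at most $2^d$. Equality holds, because an arbitrarily small ball around an inner
vertex of level~1 cannot be covered by fewer than $2^d$ tiles without using $U$.

\subsection{An optimal rectangular tiling}
In a grid, many cubes meet because the cuts in neighbouring cubes line up. We will
let each box shift its cuts by an amount that none of its neighbours uses.

Let $g=3^{-d-1}$. For a box $B$ with lowest corner $(a_1,\dots,a_d)$, define its
\emph{offset} in ternary notation by
\[
  \omega(B)=0.t_1t_2\dots t_d1,\qquad\text{where } t_i=\lfloor a_i\rfloor\bmod 3 .
\]
Start with the single box $[0,1]^d$. A \emph{step} in direction $j$ is the following.
\begin{quote}
Multiply all $j$-th coordinates by three. If this stretches a box $B$ to the range
$\alpha\le x_j\le\beta$, slice the stretched box at all
$x_j\in(\Integers+\omega(B))\cap[\alpha+1,\beta-1]$.
\end{quote}
A \emph{cut} is the intersection of a slicing hyperplane with the box that it
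slices; later steps stretch it along with the boxes. A \emph{round} consists of one
step in each of the directions $1,\dots,d$. The tiles of level $k$ are the boxes
present after $k$ rounds, scaled by $3^{-k}$.

\begin{theorem}\label{th:boxes}
This is a recursive tiling of $[0,1]^d$ with Arrwwid number at most $d+1$.
\end{theorem}
\begin{proof}
After each step, all corner coordinates are multiples of $g$ and all side lengths
lie in $[1,2)$. Indeed, a stretched side has length at least three, so it is sliced
at least once; its inner pieces have length one, and its two end pieces have lengths
in $[1,2)$. Hence there are only finitely many types of boxes up to translation by
$3\Integers^d$. Boxes of the same type have the same offset and are sliced into
boxes of the same types. So one rule per type defines the tiling.

\emph{Boxes that touch have different offsets.} Their lowest corners differ by less
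than two in each coordinate, so the integer parts differ by at most two. If the
offsets were equal, these integer parts would be equal. Since all sides have length
at least one, the interiors of the boxes would then overlap.

\emph{Parallel cuts are disjoint.} Two cuts made in the same step lie in the same
box, in disjoint boxes, or in boxes with different offsets; in each case they are
disjoint. Furthermore, the $j$-th coordinate of a new cut in direction $j$ is not a
multiple of $3g$, whereas that of any older cut in direction $j$ is, because it has
just been tripled.

So any point $p$ lies on at most $d$ cuts. Making the cuts one at a time, we see that
the number of boxes that contain $p$ starts at one, and grows, by one, only when $p$
lies on the cut. Therefore $p$ lies in at most $d+1$ boxes. By
Observation~\ref{ob:round}, a ball of radius $g/3$ meets at most $d+1$ boxes. Now
apply Observation~\ref{ob:scale} with $b=3$ and $\eta=g/3$.
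\end{proof}

\subsection{An optimal tiling with one rule}\label{sec:fractal}
This subsection is not needed for the main result. It carries out Haverkort's
recursification of shifted cubes, written as a standard digit
expansion~\cite{Bandt}.

\begin{theorem}\label{th:fractal}
There is a recursive tiling with Arrwwid number at most $d+1$ that has a single
rule, which divides a tile into translates of one scaled copy of itself.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the lattice of points $\lambda$ with $\lambda_1\in\Integers$ and
$\lambda_j\in\Integers+\lambda_{j-1}/2$ for $j>1$. The translates of
$C=[-\frac12,\frac12)^d$ by $\Lambda$ partition $\Reals^d$, and their corner
coordinates are multiples of $g=2^{-d}$.

No point $p$ lies in the closures of more than $d+1$ of these cubes. To see this,
choose $\lambda_1,\lambda_2,\dots$ in turn, subject to $|\lambda_j-p_j|\le\frac12$.
We claim that there are at most $j+1$ choices for $(\lambda_1,\dots,\lambda_j)$, all
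with different $\lambda_j$. This is clear for $j=1$. If it holds for $j-1$, then the
values $\lambda_{j-1}$ are distinct and at most one apart, so the cosets
$\Integers+\lambda_{j-1}/2$ are disjoint. Each meets $[p_j-\frac12,p_j+\frac12]$
once, except that the coset of the end points meets it twice. The claim follows.

Let $b=2^{d+1}+1$ and $D=\Lambda\cap bC$, so that each lattice point can be written
uniquely as $b\lambda+u$ with $\lambda\in\Lambda$ and $u\in D$. The compact set
\[
  U=\Bigl\{\sum_{k\ge1}b^{-k}u_k : u_k\in D\Bigr\}
  \quad\text{satisfies}\quad
  U=\bigcup_{u\in D}\frac{U+u}{b},\qquad
  0\in U\subseteq\Bigl[-\frac12-\frac g4,\ \frac12+\frac g4\Bigr]^d .
\]
For $\lambda\in\Lambda$, call $b^{-k}(U+\lambda)$ the \emph{$k$-piece} with
\emph{centre} $b^{-k}\lambda$. Each $k$-piece is the union of its children, the
$(k+1)$-pieces indexed by $b\lambda+D$, and each $(k+1)$-piece has one parent.

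We check that the pieces are tiles with disjoint interiors. The union of the
$0$-pieces is closed and contains all centres, which are dense. So the $0$-pieces
cover $\Reals^d$, and by scaling so do the $k$-pieces. Distinct lattice points have
$\ell_\infty$-distance at least one. Hence the centre of a $k$-piece lies in no other
$k$-piece, and is an interior point of its own. The centres of the descendants of $U$
are dense in $U$, so $U$ is the closure of its interior. If the interiors of two
$0$-pieces overlapped, they would share the centre of some $k$-piece, and both would
be ancestors of that piece, which is impossible.

Finally, if a ball of radius $g/8$ meets $U+\lambda$, then its centre is at
$\ell_\infty$-distance at most $3g/8$ from $C+\lambda$. By
Observation~\ref{ob:round} this happens for at most $d+1$ points $\lambda$. Apply
Observation~\ref{ob:scale} with $\eta=g/8$.
\end{proof}

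\section{Space-filling curves}

\subsection{Defining space-filling curves}\label{sec:defcurve}
Following~\cite{Haverkort}, a \emph{space-filling curve}, or \emph{scanning order},
is a recursive tiling together with an order on the subtiles of each tile. This
orders each level so that the descendants of any tile are consecutive. Consecutive
tiles need not touch: the curve may jump. A \emph{fragment} is a union of consecutive
tiles of one level. We only need the following property.
\begin{quote}
$(*)$ A fragment that meets the interiors of two tiles of the same level contains the
interior of every tile between them.
\end{quote}
The more general fragments $U[x,y]$ of~\cite{Haverkort} also satisfy $(*)$: they are
differences of two prefixes of the curve, and a prefix that meets the interior of a
tile contains all earlier tiles of that level. Since tiles are fragments, the Arrwwid
number of a curve is at most that of its tiling.

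\subsection{A lower bound}
We start with a simplified form of Haverkort's argument with ``bridges''.

\begin{lemma}\label{le:gap}
If an interior point $p$ of $U$ lies in $m$ tiles of one level, no two of which are
consecutive, then the curve has Arrwwid number at least $m$.
\end{lemma}
\begin{proof}
Any ball $Q$ around $p$ contains an interior point of each of the $m$ tiles. If fewer
than $m$ fragments cover $Q$, then one fragment contains two of these points, and by
$(*)$ it contains the interior of a tile of this level. So its volume is at least a
positive constant, however small $Q$ is.
\end{proof}

To find such a point we use Lebesgue's covering theorem. We include its standard
proof, which follows Sperner~\cite{Sperner} and Knaster, Kuratowski and
Mazurkiewicz~\cite{KKM}. It uses Brouwer's theorem: every continuous map from a
simplex to itself has a fixed point.

\begin{lemma}[Lebesgue]\label{le:lebesgue}
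For each $d$-simplex $\Delta$ there is an $\varepsilon>0$ such that, whenever finitely
many closed sets of diameter less than $\varepsilon$ cover $\Delta$, some point of
$\Delta$ lies in $d+1$ of them.
\end{lemma}
\begin{proof}
The facets $F_0,\dots,F_d$ of $\Delta$ have no common point, so by compactness, for
small $\varepsilon$, none of the sets meets all facets. Give each set a colour $j$ such
that it misses $F_j$, and let $C_j$ be the union of the sets of colour $j$. Suppose
that no point of $\Delta$ lies in all $C_j$. Map each $x\in\Delta$ to the point whose
barycentric coordinates are proportional to the distances from $x$ to $C_0,\dots,C_d$
(use 1 for an empty set). This map is continuous, so it has a fixed point $x$. Now $x$
lies in some $C_j$, so its $j$-th barycentric coordinate is zero. Thus $x\in F_j$,
although $C_j$ misses $F_j$.
\end{proof}

Applied to the tiles themselves, the lemma gives a point in $d+1$ tiles, but the curve
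may pass from one of these to the next in that very point. The remedy is to break the
curve \emph{inside} the tiles, where only two pieces can meet.

\begin{theorem}\label{th:lower}
Every space-filling curve, and hence every recursive tiling, in $d\ge2$ dimensions has
Arrwwid number at least $d+1$.
\end{theorem}
\begin{proof}
Take a $d$-simplex $\Delta$ in the interior of $U$, with $\varepsilon$ as in
Lemma~\ref{le:lebesgue}. Choose a level whose tiles $T_1,\dots,T_n$, in scanning
order, have diameter less than $\varepsilon/2$. Then choose a deeper level on which
each $T_i$ has a descendant $S_i$ that lies in the interior of $T_i$. Call the tiles of
the deeper level \emph{cells}. List the cells in scanning order, and break the list
\begin{itemize}
\item[(a)] directly after each $S_i$, and
\item[(b)] between the cells of $T_i$ and those of $T_{i+1}$ whenever
$T_i\cap T_{i+1}=\emptyset$.
\end{itemize}
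Call the union of each resulting run of cells a \emph{block}. A block lies within one
tile $T_i$, or within two tiles $T_i$ and $T_{i+1}$ that touch, so its diameter is less
than $\varepsilon$. By Lemma~\ref{le:lebesgue}, some point $p\in\Delta$ lies in $d+1$
blocks. From each of these, pick a cell that contains $p$.

Suppose that two of the picked cells are consecutive. Then there is a break between
them. It is not of type~(b), because both cells contain $p$. So one of the two is some
$S_i$, and $p$ lies in the interior of $T_i$. But the interior of $T_i$ meets at most
two blocks, and $d+1\ge3$. Hence no two picked cells are consecutive, and
Lemma~\ref{le:gap} applies with $m=d+1$.
\end{proof}

It follows that the tilings of Theorems~\ref{th:boxes} and~\ref{th:fractal}, and all
curves based on them, have Arrwwid number exactly $d+1$.

\subsection{Cube curves}
Lemma~\ref{le:gap} also shortens Haverkort's count for cubes.

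\begin{theorem}\label{th:cubes}
Every space-filling curve on a regular cube tiling has Arrwwid number $2^d-1$ or $2^d$.
\end{theorem}
\begin{proof}
The upper bound is that of the tiling. For the lower bound, choose a level that forms a
grid of $n^d$ cubes with $n^d<2(n-1)^d$. Mark the last subtile of each of these cubes. A
marked subtile contains at most one vertex of the grid, so one of the $(n-1)^d$ inner
vertices, say $p$, lies in at most one marked subtile. The $2^d$ subtiles around $p$
have different parents. So if two of them are consecutive, the earlier one is marked.
Apply Lemma~\ref{le:gap} to the unmarked ones.
\end{proof}

\section{Discussion and conclusions}

\paragraph{Shapes of tiles.}
The proof of Theorem~\ref{th:lower} does not use that tiles are connected or convex,
that they are similar to each other, or that there are finitely many rules. It applies
to any ordered hierarchy of finite tilings whose diameters tend to zero. This settles
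Haverkort's question about the restrictions in his lower bounds.

\paragraph{Rectangular versus uniform tilings.}
Theorem~\ref{th:boxes} improves the bound for rectangular tilings from
$\frac34\cdot2^d$ to $d+1$. In particular, Arrwwid number four is possible with boxes in
three dimensions. However, these boxes have many shapes, whereas those of the Daun
tiling are all similar. We leave open whether a \emph{uniform} rectangular tiling can be
optimal for $d\ge3$.

\paragraph{Cover ratios.}
The offsets were chosen for ease of proof. The resulting bound on the cover ratio is
$2^{O(d^2)}$, and we make no claim that the tiling is efficient in practice.

\begin{thebibliography}{99}

\bibitem{Asano}
T.~Asano, D.~Ranjan, T.~Roos, E.~Welzl, and P.~Widmayer.
Space-filling curves and their use in the design of geometric data structures.
{\em Theoretical Computer Science} 181(1):3--15, 1997.

\bibitem{Bandt}
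C.~Bandt.
Self-similar sets 5. Integer matrices and fractal tilings of $\Reals^n$.
{\em Proc. Amer. Math. Soc.} 112:549--562, 1991.

\bibitem{Bentley}
J.~L.~Bentley.
Multidimensional binary search trees used for associative searching.
{\em Communications of the ACM} 18(9):509--517, 1975.

\bibitem{Erschler}
A.~Erschler and I.~Mitrofanov.
Assouad--Nagata dimension and gap for ordered metric spaces.
arXiv:2109.12181, 2021.

\bibitem{Gao}
S.~Gao and S.~Jackson.
On regulated partitions.
arXiv:2603.04693, 2026.

\bibitem{Haverkort}
H.~Haverkort.
Recursive tilings and space-filling curves with little fragmentation.
arXiv:1002.1843, 2010. Journal version: {\em J. Computational Geometry}
2(1):92--127, 2011.

\bibitem{Humke}
P.~D.~Humke, K.~V.~Huynh, and T.~H.~Vo.
Efficiently filling space.
{\em Rocky Mountain J. Math.} 53(2):477--484, 2023.

\bibitem{Hurewicz}
W.~Hurewicz.
\"Uber dimensionserh\"ohende stetige Abbildungen.
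{\em J. Reine Angew. Math.} 169:71--78, 1933.

\bibitem{KKM}
B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz.
Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe.
{\em Fundamenta Mathematicae} 14:132--137, 1929.

\bibitem{Lebesgue}
H.~Lebesgue.
Sur les correspondances entre les points de deux espaces.
{\em Fundamenta Mathematicae} 2:256--285, 1921.

\bibitem{Mitrofanov}
I.~Mitrofanov.
Total orders on compact metric spaces and covering dimension.
arXiv:2206.06099, 2022.

\bibitem{Sperner}
E.~Sperner.
Neuer Beweis f\"ur die Invarianz der Dimensionszahl und des Gebietes.
{\em Abh. Math. Sem. Univ. Hamburg} 6:265--272, 1928.

\bibitem{VanderWoude}
J.~Vander Woude, P.~Dixon, A.~Pavan, J.~Radcliffe, and N.~V.~Vinodchandran.
Geometry of rounding.
arXiv:2211.02694, 2022.

\end{thebibliography}

\end{document}
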